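# A one-page proof of the Edo–Lewis degeneration theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a,b\ge2$, $c\ge1$ and $d=ab-1$. Edo and Lewis proved that every plane polynomial automorphism of polydegree $(cd+a)$ is a limit of automorphisms of polydegree $(cd-1,b,a)$. We give a short, self-contained proof. It uses only Taylor's formula, the binomial theorem and an approximate root of a polynomial. In a separate section, the same method gives two further infinite families of codimension-one inclusions.

## 1. Introduction

Let $\mathcal G$ be the group of polynomial automorphisms of $\mathbb C^2$, composed as maps. An automorphism is *triangular* if it has the form $(\lambda x+P(y),\,\mu y+\nu)$ with $\lambda\mu\neq0$. For $d_1,\dots,d_l\ge2$, the set $\mathcal G_{(d_1,\dots,d_l)}$ of automorphisms of *polydegree* $(d_1,\dots,d_l)$ consists of the products
$$\alpha_0\tau_1\alpha_1\cdots\tau_l\alpha_l,$$
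where $\tau_i$ is triangular of degree $d_i$, each $\alpha_i$ is affine, and $\alpha_1,\dots,\alpha_{l-1}$ are not triangular.

Closures are taken in the usual Zariski topology. A subset of $\mathcal G$ is closed if, among the automorphisms of each bounded degree, it is cut out by polynomial equations in the coefficients.

**Theorem 1 (Edo–Lewis [EL]).** *Let $a,b\ge2$ and $c\ge1$ be integers, and put $d=ab-1$. Then*
$$\mathcal G_{(cd+a)}\subset\overline{\mathcal G_{(cd-1,\,b,\,a)}}.$$

### Previous work

Friedland and Milnor [FM] showed that $\dim\mathcal G_{(d_1,\dots,d_l)}=d_1+\dots+d_l+6$. Hence an inclusion $\mathcal G_{(n)}\subset\overline{\mathcal G_{(e,b,a)}}$ forces $n\le e+b+a-1$. Theorem 1 attains this bound when $b=2$. It thereby disproves a conjecture of Furter [F, Conjecture 7.1], which predicts $n\le e+b+a-2$.

Earlier, Edo and Furter [EF] had shown that $\mathcal G_{(cd+a)}$ meets $\overline{\mathcal G_{((c-1)d+a,\,b,\,a)}}$. In length two, Edo [E] had shown that $\mathcal G_{(e+a-1)}\subset\overline{\mathcal G_{(e,a)}}$ when $a-1$ divides $e-1$. Lewis, Perry and Straub [LPS] later shortened the proofs of the length-two results, but their proofs do not cover length three.

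The only proof of Theorem 1 that I know of is the original one. It introduces classes of "$m$-triangular" and "linear" polynomials over a ring of indeterminate coefficients, and it computes a formal inverse through a doubly indexed recursion. This takes eight auxiliary results. The proof then invokes Furter's valuation criterion and the overring principle.

### What is new

We keep the three-factor family of [EL] and dispense with all the machinery just listed. The key observation is that the polynomials computed recursively in [EL] are, up to constants, derivatives of pure powers:
$$v_k=\frac{(U^{bk+1})^{(k)}}{k!\,(bk+1)}.$$
The main difficulty in [EL] is to choose $U$ so that the top $a+1$ coefficients of $v_c$ take prescribed values. With this formula, it suffices to **integrate $c$ times and take an approximate $(bc+1)$-th root**.

Both ingredients are classical, and both are proved below. The first is Lagrange's inversion formula, whose multinomial form was applied to the length-two problem in [EvdE] and [LPS]. The second is the approximate root, familiar from the work of Abhyankar and Moh [AM].

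Section 2 is the complete proof of Theorem 1 and relies on no cited result. Section 3 is not needed for Theorem 1. It proves the following inclusions, which I have not found in the literature apart from special cases covered by [EL].

**Theorem 2.** *Let $a,b,e\ge2$. Then $\mathcal G_{(e+b+a-1)}\subset\overline{\mathcal G_{(e,b,a)}}$ in each of the following cases:*

*(i) $b=2$, and $a+1$ divides $2e-1$;*

*(ii) $a=2$, $b$ is even, $e>2$, and $b+1$ divides $e-2$.*

For example, $\mathcal G_{(13)}\subset\overline{\mathcal G_{(8,2,4)}}$ and $\mathcal G_{(12)}\subset\overline{\mathcal G_{(7,4,2)}}$. All these inclusions attain the dimension bound, and those in (ii) do so with arbitrarily large middle degree.

## 2. Proof of Theorem 1

**Lemma (Lagrange's formula).** *Let $U,H$ be polynomials in $y$ over a commutative $\mathbb Q$-algebra. Put $v_0=U$ and $v_k=\frac1{k!}(H^kU')^{(k-1)}$ for $k\ge1$. Then, for every $c\ge0$,*
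$$\sum_{k=0}^{c}t^k\,v_k\bigl(y-tH(y)\bigr)\equiv U(y)\pmod{t^{c+1}}.$$

*Proof.* The constant term in $t$ is $U$. Let $1\le m\le c$. For $0\le k\le m$ we have $v_k^{(m-k)}=\frac1{k!}(H^kU')^{(m-1)}$. By Taylor's formula and the binomial theorem, the coefficient of $t^m$ is therefore
$$\sum_{k=0}^m\frac{(-H(y))^{m-k}}{(m-k)!\,k!}\,(H^kU')^{(m-1)}(y)
=\frac1{m!}\,\frac{\partial^{m-1}}{\partial z^{m-1}}\Bigl[\bigl(H(z)-H(y)\bigr)^m\,U'(z)\Bigr]\Big|_{z=y}.$$
This is zero, because $(z-y)^m$ divides the expression in brackets. ∎

*Proof of Theorem 1.* Both sides of the inclusion are stable under left and right composition with affine automorphisms. It therefore suffices to treat $(x+P(y),\,y)$ with $\deg P=cd+a$.

**Step 1: choose $U$.** Put $N=bc+1$, and choose a polynomial $F$ with $F^{(c)}=c!\,N\,P$. Its degree is $cd+a+c=aN$.

Choose $U=u_0y^a+u_1y^{a-1}+\dots+u_a$ so that $U^N$ and $F$ have the same top $a+1$ coefficients. To see that this is possible, note that the leading coefficient of $U^N$ is $u_0^N$. For $1\le j\le a$, its coefficient of $y^{aN-j}$ is $Nu_0^{N-1}u_j$ plus a polynomial in $u_0,\dots,u_{j-1}$. So we can solve for $u_0\ne0,u_1,\dots,u_a$ in turn. We obtain
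$$\deg(U^N-F)\le aN-a-1=abc-1.\tag{1}$$

**Step 2: choose $V$.** Take $H=U^b$ in the Lemma, so that
$$v_k=\frac{(U^{bk+1})^{(k)}}{k!\,(bk+1)}\qquad(k\ge0).\tag{2}$$
Differentiating $U^N-F$ a total of $c$ times, we get $\deg(v_c-P)\le cd-1$ from (1). For $k<c$ we have $\deg v_k=kd+a\le cd-1$, because $a\le ab-2=d-1$. Hence
$$V(y)=\sum_{k=0}^{c-1}t^kv_k(y)+t^c\bigl(v_c(y)-P(y)\bigr)+t^{c+1}y^{cd-1}\ \in\ \mathbb C[t][y]$$
has degree exactly $cd-1\ge2$ in $y$. By the Lemma,
$$U(y)-V\bigl(y-tU(y)^b\bigr)\equiv t^cP(y)\pmod{t^{c+1}}.\tag{3}$$

**Step 3: let $t\to0$.** For $t\in\mathbb C^*$, put
$$\sigma_t=\Bigl(\frac{x-V(y)}{t^c},\,y\Bigr)\circ\bigl(x,\,y-tx^b\bigr)\circ\bigl(t^cx+U(y),\,y\bigr).\tag{4}$$
The middle factor is the triangular map $(x-ty^b,y)$ conjugated by the swap $(y,x)$. So $\sigma_t\in\mathcal G_{(cd-1,b,a)}$ for all but finitely many $t$. Explicitly,
$$\sigma_t=\Bigl(x+\frac{U(y)-V(w)}{t^c},\ w\Bigr),\qquad w=y-t\bigl(t^cx+U(y)\bigr)^b.$$
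Since $w\equiv y-tU(y)^b\pmod{t^{c+1}}$, congruence (3) shows that both components lie in $\mathbb C[t,x,y]$, and that setting $t=0$ gives
$$\sigma_0=(x+P(y),\,y).$$
A polynomial equation in the coefficients of $\sigma_t$ that holds for all but finitely many $t$ also holds at $t=0$. Therefore $\sigma_0\in\overline{\mathcal G_{(cd-1,b,a)}}$. ∎

**Remark.** The same argument gives the two earlier results quoted in the introduction. In both cases, omit the term $t^{c+1}y^{cd-1}$ from $V$.

- Take any $U$ of degree $a$, and $P=v_c$. Then $\deg_yV=(c-1)d+a$, which gives the result of [EF].
- Take $b=1$, so that $d=a-1$. Then $\deg_yV=\deg v_{c-1}=cd+1$, and the middle factor of (4) is affine and not triangular. This gives $\mathcal G_{(cd+a)}\subset\overline{\mathcal G_{(cd+1,\,a)}}$, the result of [E].

## 3. Further inclusions: proof of Theorem 2

We now replace $x^b$ by a polynomial $Q(x)$, and we let $U$ and $Q$ depend on $t$.

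In case (i), $a$ is even, and we put $(p,q)=(a/2+1,\,2)$. In case (ii), put $(p,q)=(2,\,b/2+1)$. In both cases $p\le a$ and $q\le b$. In this section we set
$$d=pq-1=a+b-1.$$
The hypotheses give $e\equiv p\pmod d$, and $0<p<d$. So $e=(c-1)d+p$ for some $c\ge1$, with $c\ge2$ in case (ii). Put
$$n=cd+p=e+b+a-1.$$

**Admissible pairs.** Give $y,x,t$ the weights $1,p,-d$ respectively. Call a pair $U\in\mathbb C[t][y]$, $Q\in\mathbb C[t][x]$ *admissible* if $\deg_yU\le a$, $\deg_xQ\le b$, and
$$U=y^p+(\text{terms of lower weight}),\qquad Q=x^q+(\text{terms of lower weight}).$$
For such a pair, form the $v_k$ of the Lemma with $H=Q(U)$, and write
$$S=\sum_{k=0}^ct^kv_k=\sum_{k\ge0}t^ks_k(y),\qquad s_k\in\mathbb C[y].$$
Apply the Lemma, treating the $t$ in $U$ and $H$ as a separate variable and then identifying the two variables. This gives
$$S\bigl(y-tQ(U(y))\bigr)\equiv U(y)\pmod{t^{c+1}}.\tag{5}$$

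The part of $S$ of highest weight is its value for the pair $(y^p,x^q)$. By (2), with $q$ in place of $b$, this value is $\sum_{k=0}^c\gamma_kt^ky^{kd+p}$ for certain constants $\gamma_k>0$. Hence $\deg s_k\le e$ for $k<c$, and $s_c$ has leading term $\gamma_cy^n$.

As before, it suffices to treat $(x+P(y),y)$ with $\deg P=n$. Conjugation by a map $(\mu x,y)$ rescales $P$, so we may assume that $P$ has leading term $\gamma_cy^n$.

**Claim.** *Some admissible pair satisfies $\deg(P-s_c)\le e$.*

Start with any admissible pair, and suppose that $\deg(P-s_c)=n-r>e$. Then $1\le r<d$. We lower this degree by adding $\lambda M$ to $U$ or to $Q$, where $\lambda\in\mathbb C$ and $M$ is the following monomial.

| Range of $r$ | Add to | $M$ |
|---|---|---|
| $r\le p$ | $U$ | $y^{p-r}$ |
| case (i), $r>p$ | $U$ | $t\,y^{p+d-r}$ |
| case (ii), $r>2$ even | $Q$ | $x^{q-r/2}$ |
| case (ii), $r>2$ odd | $Q$ | $t\,x^{q+(d-r)/2}$ |

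The exponent of $y$ in the second row is at most $d-1=a$. The exponent of $x$ in the fourth row is at most $2q-2=b$. In each row, the weight of $M$ is $r$ less than the top weight of the polynomial being modified. So the new pair is admissible.

All terms in the resulting change of $S$ have weight at most $p-r$. The part of weight exactly $p-r$ is the term linear in $\lambda$, computed at $(U,Q)=(y^p,x^q)$. Indeed, any further factor coming from a lower-weight monomial of $U$ or $Q$, including a second factor $M$, lowers the weight again. The linear term in the change of $v_k$ is
$$\frac{\lambda t^i}{k!}\bigl(y^{pqk+j}\bigr)^{(k)}\qquad\text{if }M=t^iy^j\text{ is added to }U,\text{ for }k\ge0,$$
$$\frac{\lambda p\,t^i}{(k-1)!}\bigl(y^{pq(k-1)+pj+p-1}\bigr)^{(k-1)}\qquad\text{if }M=t^ix^j\text{ is added to }Q,\text{ for }k\ge1.$$
The term that contributes to $s_c$ has $k=c-i$. This lies in the stated range, because $i\le1$ and $Q$ is modified only when $c\ge2$. Both derivatives are nonzero.

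Thus $s_c$ changes by $\kappa\lambda y^{n-r}$ plus terms of lower degree, where $\kappa\ne0$ does not depend on $\lambda$. A suitable $\lambda$ lowers $\deg(P-s_c)$. Repeating this step proves the Claim.

**Conclusion.** Take a pair as in the Claim, and put $V=\sum_{k=0}^ct^ks_k-t^cP$. Then $\deg_yV\le e$, and (5) gives
$$U(y)-V\bigl(y-tQ(U(y))\bigr)\equiv t^cP(y)\pmod{t^{c+1}}.$$
Add $t^Ly^a$, $t^Lx^b$ and $t^Ly^e$ to $U$, $Q$ and $V$ respectively, with $L>c$ large. This preserves the congruence and makes the degrees exactly $a$, $b$ and $e$. Step 3 of Section 2, with $Q(x)$ in place of $x^b$, now gives $(x+P(y),y)\in\overline{\mathcal G_{(e,b,a)}}$. ∎
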